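# Sequential conditioning for sharp privacy amplification by shuffling

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the worst-case differential privacy of protocols that shuffle a dataset and then process it with adaptively chosen randomizers. A conditioning scheme turns the privacy loss into a sum whose terms can be bounded one at a time. When at least one record is left unused, this gives the worst-case privacy profile exactly, as a one-dimensional recursion. A variant covers protocols that use every record. We apply the method to three problems. First, we prove the "stronger clone" bound of Feldman, McMillan and Talwar for all locally private randomizers. Second, we determine the optimal constant in amplification by shuffling. Third, we characterize the privacy of one epoch of shuffled noisy gradient descent, and show that a conjecture of Chua et al. is false in finite samples but correct to first order.

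## 1 Introduction

Shuffling hides which record produced which output. Erlingsson et al. (2019) and Cheu et al. (2019) showed that this can turn a weak local privacy guarantee into a strong central one. Shuffling is also a common way to form minibatches in differentially private stochastic gradient descent (DP-SGD; Abadi et al., 2016).

The worst case is hard to locate, because the other records are arbitrary, the outputs are dependent, and each randomizer may depend on earlier outputs. Lower bounds are usually computed on datasets whose other records are all equal. Upper bounds usually keep only the part of the output law that all records share (Balle et al., 2019; Feldman et al., 2021). Three examples show what is lost between the two.

**Example 1 (Generic local randomizers).** Feldman et al. (2021) found the right order of amplification for adaptive $\varepsilon_0$-locally private randomizers. Feldman et al. (2023) then stated a sharper comparison, with an explicit three-symbol experiment. An erratum restricted this "stronger clone" bound to a subclass of randomizers and left the general case open. Su et al. (2025) later showed that no decomposition of the randomizers improves on the privacy blanket of Balle et al. (2019).

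**Example 2 (The amplification constant).** Even for a fixed randomizer, the blanket bound and the lower bounds can have different leading constants. Takagi and Liew (2026) describe the two constants and characterize when they agree. To our knowledge, the true constant is not known otherwise. Nor is the optimal constant over all $\varepsilon_0$-locally private protocols.

**Example 3 (Shuffled gradient descent).** DP-SGD is often run with shuffled batches but analysed as if the batches were Poisson samples. Chua et al. (2024) showed that this can badly understate the privacy loss. They conjectured that their lower bound, given by an explicit pair of Gaussian mixtures, is the exact worst case over adaptive queries. We know of no matching upper bound.

We treat the shuffle as a randomized experiment and follow the approach of Zhang and Zhao (2021) to multiple randomization tests. They condition on a growing sequence of statistics, so that a guarantee at each step becomes a joint guarantee, as if the steps were independent. When the natural statistics are not nested, they first condition on an auxiliary statistic that makes them so. Our auxiliary statistic labels positions with records other than the one being protected. Given the labels, an arbitrary dataset behaves like a dataset of equal records.

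Two further ingredients have precedents. Swapping the protected record with another is used by Erlingsson et al. (2019) and Balle et al. (2020), who then apply a composition theorem. Writing the privacy loss as the positive part of a sum is due to Balle et al. (2019). Section 3 combines these ideas without losing a constant, and Sections 4–6 treat the three examples.

## 2 Review: Privacy loss on a dataset of equal records

Throughout, $t=e^{\varepsilon}\ge1$. For two probability laws, let
$$D_t(\mathsf P_0\|\mathsf P_1)=\sup_E\{\mathsf P_0(E)-t\,\mathsf P_1(E)\}=\int (d\mathsf P_0-t\,d\mathsf P_1)_+ .$$
A protocol is $(\varepsilon,\delta)$-differentially private if $D_t\le\delta$ for every ordered pair of neighbouring datasets. Revealing additional variables cannot decrease $D_t$.

There are $n$ records. Record 1, the *target*, equals $x^0$ or $x^1$, and the records $x_2,\dots,x_n$ are the same in both cases. A uniform permutation places the records in positions $1,\dots,n$. The first $mb\le n$ positions form $m$ consecutive batches of size $b$. Step $k$ releases
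$$Y_k\sim R_k(\,\cdot\mid Y_1,\dots,Y_{k-1},\ \text{records in batch }k).$$
Let $\mathsf P_j$ be the law of $(Y_1,\dots,Y_m)$ when the target is $x^j$, and put $N=n/b$. The usual shuffle model has $b=1$, $m=n$ and a single randomizer. Outputs lie in standard Borel spaces, and lower-case letters denote densities.

**Definition 1.** A *triple* $T=(P_0,P_1,Q)$ consists of three probability laws with $P_0,P_1\ll Q$. Let $\mathcal T$ be a family of triples. A protocol and dataset have *type* $\mathcal T$ if the following holds at every step and for every history. Take any $b-1$ non-target records, and complete the batch with $x^0$, with $x^1$, or with a further record $x_i$. The three resulting output laws form a triple in $\mathcal T$.

Let $\delta^*(\varepsilon)$ be the supremum of $D_t(\mathsf P_0\|\mathsf P_1)$ over all protocols and datasets of type $\mathcal T$. The reverse order is handled by exchanging $P_0$ and $P_1$ in every triple.

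For a triple $T$ and $Y\sim Q$, write
$$u=\frac{p_0(Y)}{q(Y)},\qquad v=\frac{p_1(Y)}{q(Y)},\qquad G_T=u-tv .$$
Then $\mathbb Eu=\mathbb Ev=1$. Define
$$B_0(s)=s_+,\qquad B_k(s)=\sup_{T\in\mathcal T}\mathbb E\,B_{k-1}(s+G_T).\tag{1}$$
By induction, every $B_k$ is finite, convex and 1-Lipschitz.

**Proposition 1.** *Suppose $x_2=\dots=x_n$, and step $k$ uses a triple $T_k\in\mathcal T$ chosen from the earlier outputs. Then*
$$D_t(\mathsf P_0\|\mathsf P_1)=\frac1N\,\mathbb E\Big\{(N-m)(1-t)+\sum_{k=1}^mG_{T_k}\Big\}_+,\tag{2}$$
*where $Y_k$ is drawn from the third law of $T_k$. The supremum of (2) over such protocols is $B_m\{(N-m)(1-t)\}/N$.*

*Proof.* The target falls in batch $k$ with probability $1/N$, and then changes only the conditional law of $Y_k$. Relative to the law in which every step uses $Q$, the density of $\mathsf P_0$ is therefore $(N-m+\sum_ku_k)/N$. The density of $\mathsf P_1$ is the same with $v_k$ in place of $u_k$. This gives (2), and backward induction gives the upper bound on the supremum.

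For the lower bound, cut the range of the running sum into intervals of length $\eta$. On each interval, use a triple that is $\eta$-optimal in (1) at one endpoint. By the Lipschitz property, this loses at most $3\eta$ per step. Now let $\eta\to0$. ∎

## 3 Sequential conditioning for shuffled protocols

Theorem 2 of Zhang and Zhao (2021) bounds a product of indicators by taking conditional expectations from the last step backwards. We use the same argument for a convex function of a sum. Say that a random variable $G$ is *dominated* by $\mathcal T$ if $\mathbb Ef(G)\le\sup_{T\in\mathcal T}\mathbb Ef(G_T)$ for every convex Lipschitz $f$.

**Lemma 1.** *Let $V^{(0)},\dots,V^{(m)}$ be any statistics, and let $G_k$ be a function of $V^{(0)},\dots,V^{(k)}$. Suppose the conditional law of $G_k$ given $V^{(0)},\dots,V^{(k-1)}$ is almost surely dominated by $\mathcal T$, for every $k$. Then*
$$\mathbb E\Big\{\Big(s+\sum_{k=1}^mG_k\Big)_+\,\Big|\,V^{(0)}\Big\}\le B_m(s).$$
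*If $\mathcal T$ has one element, the right side is the same expectation for independent copies of $G_T$.*

*Proof.* Put $S_k=s+G_1+\dots+G_k$. Since $B_{m-k}$ is convex and Lipschitz,
$$\mathbb E\{B_{m-k}(S_k)\mid V^{(0)},\dots,V^{(k-1)}\}\le B_{m-k+1}(S_{k-1}).$$
Apply this for $k=m,\dots,1$. ∎

The lemma holds however the statistics are chosen. The work lies in choosing them so that the privacy loss is such a sum.

### 3.1 Protocols that leave a record unused

**Theorem 1.** *If $n>mb$, then for every family $\mathcal T$ and every $\varepsilon\ge0$,*
$$\delta^*(\varepsilon)=\frac1N\,B_m\{(N-m)(1-t)\}.$$

*Proof.* Proposition 1 gives the lower bound. For the upper bound, note that position $n$ is unused. Let $J$ be the position of the target. For $h<n$, let the label $L_h$ be the occupant of position $h$, except that $L_J$ is the occupant of position $n$ when $J<n$.

The map from the permutation to $(J,L)$ is a bijection. Hence $J$ is uniform on $\{1,\dots,n\}$, and $L$ is an independent uniform ordering of the records $2,\dots,n$.

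Reveal $V^{(0)}=L$, and put $V^{(k)}=Y_k$. Let $\mathsf Q$ be the law of $(L,Y)$ when each used position actually holds its label. Given $(J,L)$, the true law of $Y$ differs from its law under $\mathsf Q$ only at the step containing $J$, if there is one.

For $h\le mb$, let $u_h$ and $v_h$ be the likelihood ratios at the step containing $h$ for replacing $L_h$ by $x^0$ and by $x^1$. Averaging over $J$ shows that the two laws of $(L,Y)$ have $\mathsf Q$-densities
$$\frac1n\Big(n-mb+\sum_{h\le mb}u_h\Big)\quad\text{and}\quad\frac1n\Big(n-mb+\sum_{h\le mb}v_h\Big).$$
Let $G_k$ be the average of $u_h-tv_h$ over batch $k$. Then
$$D_t(\mathsf P_0\|\mathsf P_1)\le\frac1N\,\mathbb E_{\mathsf Q}\Big\{(N-m)(1-t)+\sum_{k=1}^mG_k\Big\}_+ .$$
Given $L$ and the earlier outputs, each $u_h-tv_h$ has the law of some $G_T$ with $T\in\mathcal T$. By Jensen's inequality their average is dominated by $\mathcal T$. Lemma 1 completes the proof. ∎

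Thus, once the protocol may adapt, datasets of equal records are exactly the worst case.

### 3.2 Protocols that use every record

The proof above needs one position whose output says nothing about its occupant. When $n=mb$, we create such a position from the privacy blanket. We need the blanket only once, whereas earlier analyses use it at every position.

Let $b=1$ and $m=n\ge2$. Suppressing the history, let $p_{0,k}$, $p_{1,k}$ and $q_{k,i}$ be the densities at step $k$ for $x^0$, $x^1$ and $x_i$. Put $\omega_k=\min_{i\ge2}q_{k,i}$.

**Lemma 2.** *There are a probability law $\mathsf Q$, a filtration, a stopping time $\tau\in\{1,\dots,n,\infty\}$ and adapted variables $G_k$ such that*
$$D_t(\mathsf P_0\|\mathsf P_1)\le\frac1n\,\mathbb E_{\mathsf Q}\Big(\sum_{k=1}^nG_k\Big)_+.\tag{3}$$
*Conditionally on the past, they satisfy the following.*

1. *On $\{\tau\ge k\}$, the event $\{\tau=k,\ Y_k\in dy\}$ has density $\omega_k(y)$, and*
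$$G_k=1_{\{\tau=k\}}\,\frac{p_{0,k}(Y_k)-t\,p_{1,k}(Y_k)}{\omega_k(Y_k)}.$$
2. *On $\{\tau<k\}$, the variable $G_k$ has the law of $G_T$ for some $T\in\mathcal T$.*

*Proof.* Run the protocol and mark one position $\tau$, as follows. While nothing is marked, mark position $k$ with certainty if it holds the target. If it holds record $i\ge2$, mark it with probability $\omega_k(Y_k)/q_{k,i}(Y_k)$. The target's position $J$ then satisfies $J\ge\tau$.

Label each unmarked position by its occupant, except that $L_J$ is the occupant of $\tau$ when $J>\tau$. The labels form an ordering $L$ of $2,\dots,n$, and $(\tau,L,J)$ determines the permutation. Summing over $J\ge\tau$, the density of $(\tau,L,Y)$ under hypothesis $j$ is
$$\frac1{n!}\prod_{k<\tau}(q_{k,L_k}-\omega_k)\cdot\omega_\tau\cdot\prod_{k>\tau}q_{k,L_k}\cdot\Big(\frac{p_{j,\tau}}{\omega_\tau}+\sum_{k>\tau}\frac{p_{j,k}}{q_{k,L_k}}\Big),\tag{4}$$
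where factors with index $k$ are evaluated at $Y_k$.

Now define $\mathsf Q$. First draw a uniform ordering of $2,\dots,n$, and call it $V^{(0)}$. Before a mark, step $k$ produces a marked output with sub-density $\omega_k$. Otherwise it takes the next label $i$ and produces an unmarked output with sub-density $q_{k,i}-\omega_k$. After the mark, step $k$ takes the next label $i$ and draws from $q_{k,i}$. If no label remains and step $n$ is not marked, output a dummy symbol and set $\tau=\infty$. Let $V^{(k)}$ record the output and the mark at step $k$.

On $\{\tau\le n\}$, the $\mathsf Q$-density of $(\tau,L,Y)$ is (4) without its last factor and with $(n-1)!$ in place of $n!$. So the likelihood ratio is that last factor divided by $n$. It is zero on $\{\tau=\infty\}$. Taking $G_k=(p_{0,k}-tp_{1,k})/q_{k,L_k}$ for $k>\tau$ gives (3) and both properties. ∎

Let $\gamma_m$ be the infimum of $\int\min(q_1,\dots,q_{m-1})$ over triples $(P_0,P_1,Q_i)\in\mathcal T$ that share their first two laws.

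**Theorem 2.** *If $n=mb$ and $m\ge2$, then*
$$\frac{B_m(0)}m\le\delta^*(\varepsilon)\le\frac{B_m(0)}m+\frac{t}{\gamma_m\,m}.$$

The proof is in Appendix A.1. For locally private randomizers, the next two sections use Lemma 2 directly and incur no additive error.

## 4 Example 1: Generic local randomizers

Let $b=1$, $m=n\ge2$ and $r=e^{\varepsilon_0}>1$. Call a triple *$r$-bounded* if its three densities are within a factor $r$ of one another. A protocol built from $\varepsilon_0$-locally private randomizers has only such triples.

Consider the triple $T^*$ on three symbols given by
$$P_0^*=\frac{(r,1,0)}{r+1},\qquad P_1^*=\frac{(1,r,0)}{r+1},\qquad Q^*=\frac{(1,1,r-1)}{r+1}.$$
Let $\mathsf P_j^*$ be the law of the histogram of one draw from $P_j^*$ and $n-1$ independent draws from $Q^*$. This is the stronger clone pair of Feldman et al. (2023).

**Theorem 3.** *For every adaptive protocol of $\varepsilon_0$-locally private randomizers, and all neighbouring datasets,*
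$$D_t(\mathsf P_0\|\mathsf P_1)\le D_t(\mathsf P_0^*\|\mathsf P_1^*)\quad\text{for all }t\ge1 .$$
*Consequently, $(\mathsf P_0,\mathsf P_1)$ is a post-processing of $(\mathsf P_0^*,\mathsf P_1^*)$. The same comparison therefore holds for every divergence that obeys data processing.*

Simulating each randomizer from $T^*$ would require $q\ge(p_0+p_1)/(r+1)$, which fails wherever $p_0=p_1=rq>0$. By (3), however, we only need to compare the scalar variables $G_k$.

**Lemma 3.** *Let $1\le t<r$, and let $p_0,p_1$ be probability densities within a factor $r$ of each other. Let $\nu\ge\max(p_0,p_1)/r$ be a sub-probability density. Let $G=(p_0-tp_1)(Y)/\nu(Y)$ when $Y$ is drawn from $\nu$, and let $G=0$ with the remaining probability. Then $1-tr\le G\le r-t$, and $G$ is dominated by $\{T^*\}$.*

*Proof.* We have $p_0-tp_1\le(1-t/r)p_0\le(r-t)\nu$. Similarly, $tp_1-p_0\le(t-1/r)p_1\le(tr-1)\nu$. This gives the range.

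For any event $E$, the pair $(P_0(E),P_1(E))$ lies in the quadrilateral with vertices $(0,0)$, $(1,1)$, $(r,1)/(r+1)$ and $(1,r)/(r+1)$. Maximizing $P_0(E)-tP_1(E)$ over these vertices, and using $\mathbb EG=1-t$, gives
$$\mathbb EG_+\le\frac{r-t}{r+1},\qquad \mathbb EG_-=\mathbb EG_++t-1\le\frac{tr-1}{r+1}.$$

The variable $G_{T^*}$ equals $r-t$ and $1-tr$ with probability $1/(r+1)$ each, and is zero otherwise. It also has mean $1-t$. Given a convex $f$, we may therefore subtract a supporting line at zero and assume $f\ge0=f(0)$. Convexity then gives
$$f(G)\le\frac{G_+}{r-t}\,f(r-t)+\frac{G_-}{tr-1}\,f(1-tr).$$
Taking expectations yields $\mathbb Ef(G)\le\mathbb Ef(G_{T^*})$. ∎

*Proof of Theorem 3.* If $t\ge r$, every $G_k$ in (3) is nonpositive, so the left side is zero. Let $t<r$. Both $\omega_k$ and $q_{k,i}$ are at least $\max(p_{0,k},p_{1,k})/r$. Hence Lemma 3 applies to the conditional law of every $G_k$.

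By Lemma 1, $D_t(\mathsf P_0\|\mathsf P_1)\le n^{-1}\mathbb E(\sum_kG_k^*)_+$, where the $G_k^*$ are independent copies of $G_{T^*}$. By (2) and sufficiency of the histogram, this equals $D_t(\mathsf P_0^*\|\mathsf P_1^*)$.

The same bound holds in the reverse order, and the clone pair is symmetric. The identity $D_t(P\|Q)=1-t+tD_{1/t}(Q\|P)$ extends the comparison to all $t>0$. For two-point experiments, this is equivalent to the existence of a post-processing map (Blackwell, 1953). ∎

## 5 Example 2: The amplification constant

The triple $T^*$ is not itself $r$-bounded, so Theorem 3 need not be sharp. The sharp answer depends on
$$I=I(\mathcal T)=\sup_{T\in\mathcal T}\int\frac{(p_0-p_1)^2}{q},\qquad \mu=\sqrt{I/m}.$$
We assume $0<I<\infty$.

### 5.1 Locally private randomizers

**Theorem 4.** *Let $b=1$ and $m=n$, and let all triples in $\mathcal T$ be $r$-bounded. For $\ell\ge1$, put*
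$$K=\max\{r,(r-1)^2/I\},\qquad \rho=\sqrt{K\ell/n}.$$

*(a) If $\rho\le1/10$, then $\delta^*\{\mu\sqrt{2\ell}\,(1+4\rho)\}\le\mu e^{-\ell}$.*

*(b) Let $n,r,\mathcal T,\ell$ vary so that $\ell\to\infty$ and $\rho\to0$, and fix $\eta\in(0,1)$. Then eventually $\delta^*\{(1-\eta)\mu\sqrt{2\ell}\}>\mu e^{-\ell}$. A nonadaptive protocol on a dataset of equal records witnesses this.*

The proof is in Appendix A.2. In this regime, the smallest valid $\varepsilon$ at a given $\delta$ is
$$\varepsilon=(1+o(1))\,\mu\sqrt{2\log(\mu/\delta)}.\tag{5}$$

For a fixed randomizer $R$, take $\mathcal T$ to consist of all triples $(R(x^0),R(x^1),R(x))$. Then (5) says that the constant from datasets of equal records is the true one. The blanket constant, which has the minimum over inputs in place of $q$, can be strictly larger. For binary randomized response it is $2(r-1)^2/(r+1)$, whereas $I=(r-1)^2/r$.

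It remains to maximize $I$ over randomizers.

**Proposition 2.** *For the family of all $r$-bounded triples,*
$$I=(r-1)^2\max\Big\{\frac1r,\ \frac2{r+2}\Big\}.$$
*The maximum is attained by binary randomized response when $\varepsilon_0\le\log2$, and by ternary randomized response when $\varepsilon_0\ge\log2$.*

*Proof.* The pair $(u,v)$ lies in the hexagon with vertices
$$(r,1),\ (1,r),\ (1/r,1),\ (1,1/r),\ (r,r),\ (1/r,1/r).$$
On this hexagon,
$$(u-v)^2\le\frac{(r-1)^2}{r}\,(u+v-1)\quad\text{if }r\le2,$$
$$(u-v)^2\le\frac{r-1}{r+2}\,\{r(u+v)-2\}\quad\text{if }r\ge2.$$
By convexity it suffices to check the vertices. Both inequalities are equalities at $(r,1)$, and both hold trivially at $(r,r)$. The first is an equality at $(1/r,1)$ and reduces to $r\le2$ at $(1/r,1/r)$. The second is an equality at $(1/r,1/r)$ and reduces to $r+2\le r^2$ at $(1/r,1)$. The other two vertices follow by symmetry.

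Taking expectations with $\mathbb Eu=\mathbb Ev=1$ gives the upper bound. Binary randomized response with $Q=P_1$ gives $(r-1)^2/r$. Ternary randomized response with three distinct inputs gives $2(r-1)^2/(r+2)$. ∎

For this family $K=r$. The table compares the optimal constant with the constants of the two clone pairs.

| Bound | Constant divided by $(r-1)^2$ |
|---|---|
| Clone pair (Feldman et al., 2021) | $4r/(r+1)^2$ |
| Stronger clone pair (Theorem 3) | $2/(r+1)$ |
| Optimal (Theorem 4 and Proposition 2) | $\max\{1/r,\ 2/(r+2)\}$ |

The last row is strictly smaller than both others for every $r>1$.

### 5.2 Unbounded likelihood ratios

The same constant governs randomizers that are not locally private, such as the Gaussian mechanism.

**Theorem 5.** *Fix $\mathcal T$ with $\sup_{T\in\mathcal T}\mathbb E(u^3+v^3)<\infty$. Let $m\to\infty$ with $0\le n-mb<b$ and $\gamma_m\sqrt m\to\infty$. Then, for every fixed $z\ge0$,*
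$$\delta^*(z\mu)/\mu\to\mathbb E(Z-z)_+,\qquad Z\sim N(0,1).$$

The proof is in Appendix A.3. The limit is the same as for the pair $N(\mu,1)$, $N(0,1)$ as $\mu\to0$.

## 6 Example 3: Shuffled gradient descent

We use the model of Chua et al. (2024). Step $k$ releases
$$Y_k=\sum_{x\in\text{batch }k}g_k(x)+\sigma\xi_k,\qquad \xi_k\sim N(0,I_d),$$
where $\|g_k\|\le1$ and $g_k$ may depend arbitrarily on earlier outputs. Neighbouring datasets differ by replacing the target with a null record, whose gradient is zero. We take $d\ge2$.

For unit vectors $a,a'\in\mathbb R^2$ with $\langle a,a'\rangle=c$, and $W\sim N(0,I_2)$, put
$$u_c=\exp\Big\{\frac{\langle a-a',W\rangle}{\sigma}-\frac{1-c}{\sigma^2}\Big\},\qquad v_c=\exp\Big\{-\frac{\langle a',W\rangle}{\sigma}-\frac1{2\sigma^2}\Big\}.$$
Let $B_m^+$ be the recursion (1) over the variables $u_c-tv_c$, $c\in[-1,1]$. Let $B_m^-$ be the same recursion over $v_c-tu_c$. Write $\delta_{\rm SGD}(\varepsilon)$ for the smallest $\delta$ valid for all queries and datasets.

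**Theorem 6.**

*(a) If $n>mb$, as happens when an incomplete last batch is dropped, then*
$$\delta_{\rm SGD}(\varepsilon)=\frac1N\max_{\pm}B_m^{\pm}\{(N-m)(1-t)\}.$$

*(b) Fix $\sigma$, and let $m\to\infty$ with $0\le n-mb<b$. Then $\delta_{\rm SGD}(z\mu)/\mu\to\mathbb E(Z-z)_+$ for every $z\ge0$, where*
$$\mu^2=\frac{(e^{2/\sigma^2}-1)^2+e^{1/\sigma^2}-1}{m}.$$

*(c) Let $n=mb$ and $m\ge2$, and let $e_1,\dots,e_m$ be the standard basis of $\mathbb R^m$. Put*
$$\mathsf A=\frac1m\sum_{k}N(2e_k,\sigma^2I_m),\qquad \mathsf A'=\frac1m\sum_kN(e_k,\sigma^2I_m).$$
*For every $\sigma>0$ and $\varepsilon\ge0$,*
$$\delta_{\rm SGD}(\varepsilon)>\max\{D_t(\mathsf A\|\mathsf A'),\,D_t(\mathsf A'\|\mathsf A)\}.$$

*Proof of (a) and (b).* Up to a common translation, each triple consists of Gaussians with covariance $\sigma^2I_d$ and means $(a,0,a')$, where $\|a\|,\|a'\|\le1$.

Append two coordinates, replacing $a$ by $(a,\sqrt{1-\|a\|^2},0)$ and $a'$ by $(a',0,\sqrt{1-\|a'\|^2})$. The original likelihood ratios are conditional expectations of the new ones. By Jensen's inequality, unit vectors therefore suffice, both in (1) and in $I$. Their likelihood ratios have the law of $(u_c,v_c)$.

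Conversely, a query that maps the target to $a$ and every other record to $a'$ realizes this triple. So the protocols of Proposition 1 are available, and Theorem 1 gives (a).

For (b), the third moments of $u_c$ and $v_c$ are uniformly bounded, and
$$\mathbb E(u_c-v_c)^2=(e^{(1-c)/\sigma^2}-1)^2+e^{1/\sigma^2}-1 .$$
This is largest at $c=-1$.

To bound $\gamma_m$, take $a_1',\dots,a_{m-1}'$ in the unit ball and a standard Gaussian vector $W$. With probability at least $1/2$, every $\langle a_i',W\rangle$ exceeds $-\sqrt{2\log(2m)}$. Comparing each density with the one centred at zero gives
$$\gamma_m\ge\tfrac12\exp\Big\{-\frac{\sqrt{2\log(2m)}}{\sigma}-\frac1{2\sigma^2}\Big\}=m^{-o(1)}.$$
Theorem 5 now applies in both orders. ∎

Part (c), proved in Appendix A.4, disproves the conjecture of Chua et al. (2024) that $(\mathsf A,\mathsf A')$ is the exact worst case. That pair corresponds to taking $c=-1$ at every step, so it does attain the limit in (b).

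Under Poisson sampling, the corresponding parameter is $\mu^2=(e^{1/\sigma^2}-1)/m$ (Bu et al., 2020). The term $(e^{2/\sigma^2}-1)^2$ is thus the first-order price of shuffling. At $\sigma=1$ it multiplies $\mu^2$ by about 25.

## 7 Discussion

Conditioning on a suitable labelling reduces an arbitrary dataset to a dataset of equal records, and sequential conditioning absorbs the adaptivity of the protocol. Related reductions are known when records are allocated to batches independently (Chua et al., 2025; Feldman and Shenfeld, 2025). There the other records can be held fixed, which corresponds to $Q=P_1$.

Some questions remain. We do not know whether the formula of Theorem 1 is exact when $n=mb$. For Gaussian noise in that case, the additive term in Theorem 2 makes our upper bound uninformative at $\delta$ below about $1/m$. Theorem 6(a) has no such restriction. We treat a single epoch, and we have not studied the numerical evaluation of (1).

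Statements about which questions were open reflect the literature known to us, which may omit recent preprints. The proofs do not rely on any of the cited privacy results.

## Appendix A: Technical proofs

### A.1 Proof of Theorem 2

Proposition 1 gives the lower bound. For the upper bound, we first reduce to $b=1$. Reveal the target's place within its batch, and the occupants of all other places in all batches. This information has the same law under both hypotheses. Given it, the remaining $m$ records are uniformly permuted, one per batch, and the protocol still has type $\mathcal T$. It suffices to bound each conditional divergence.

Apply Lemma 2 with $n=m$. Since $\mathsf Q(\tau\ge k)\le(1-\gamma_m)^{k-1}$ and $\int(p_{0,k}-tp_{1,k})_+\le1$, we have
$$\mathbb E\{1_{\{\tau\le m\}}(G_\tau)_+\}\le\frac1{\gamma_m},\qquad \mathbb E\{1_{\{\tau\le m\}}\tau\}\le\frac1{\gamma_m}.$$

By Lemma 1, the conditional mean of $(\sum_{k>\tau}G_k)_+$ given the past at $\tau$ is at most $B_{m-\tau}(0)$. Jensen's inequality and the Lipschitz property give
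$$B_k(0)\ge B_{k-1}(1-t)\ge B_{k-1}(0)-(t-1).$$
Hence $B_{m-\tau}(0)\le B_m(0)+\tau(t-1)$. Using $(x+y)_+\le x_++y_+$, the expectation in (3) is at most $B_m(0)+t/\gamma_m$. ∎

### A.2 Proof of Theorem 4

For an $r$-bounded triple, $|u-v|\le r-1$. Hence $I\le(r-1)\sup_T\mathbb E|u-v|\le2r$. Also $\operatorname{Var}v\le(r-1)(1-1/r)\le r$. Put
$$X=G_T-(1-t)=(u-v)-(t-1)(v-1),\qquad s=\mu\sqrt{2\ell}.$$
Then $s\le2\rho$ and $s\sqrt r\le\sqrt{2I}\,\rho$.

*(a)* Let $\varepsilon=s(1+4\rho)\le0.28$, so that $t-1\le1.63\,s$. We may assume $t<r$, since otherwise $\delta^*=0$. Then $X\le r-1$ by Lemma 3, and
$$\sqrt{\operatorname{Var}X}\le\sqrt I+(t-1)\sqrt r\le\sqrt I\,(1+2.31\rho).$$

We use Bernstein's inequality in the following form (Boucheron et al., 2013, Chapter 2). If $\mathbb EX=0$, $X\le c$ and $0<\lambda<3/c$, then
$$\log\mathbb Ee^{\lambda X}\le\frac{\lambda^2\operatorname{Var}X}{2(1-\lambda c/3)}.$$
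Take $\lambda=\sqrt{2\ell/(nI)}$, so that $\lambda(r-1)\le\sqrt2\rho$. For $\rho\le1/10$,
$$\log\mathbb Ee^{\lambda X}\le\frac\ell n\cdot\frac{(1+2.31\rho)^2}{1-0.472\rho}\le\frac\ell n\,e^{5.12\rho}\le\frac\ell n(1+8\rho).$$
On the other hand, $\lambda(t-1)\ge\lambda\varepsilon=(\ell/n)(2+8\rho)$. Therefore $\mathbb Ee^{\lambda G_T}\le e^{-\ell/n}$ for every $T\in\mathcal T$.

In Lemma 2 we have $G_\tau\le r-1$, by Lemma 3. Conditioning backwards from step $n$ to step $\tau$ gives
$$\mathbb E\big\{1_{\{\tau\le n\}}e^{\lambda\sum_kG_k}\big\}\le e^{\sqrt2\rho}\,e^{-\ell}\,\mathbb E\big\{1_{\{\tau\le n\}}e^{\tau\ell/n}\big\}.$$
Since $\int\omega_k\ge1/r$, the variable $\min(\tau,n+1)$ is stochastically smaller than a geometric variable with mean $r$. So the last expectation is at most $(1-r\ell/n)^{-1}\le(1-\rho^2)^{-1}$. The whole right side is at most $1.2\,e^{-\ell}$.

Finally, $\sum_kG_k=0$ on $\{\tau=\infty\}$, and $x_+\le e^{\lambda x}/(e\lambda)$. By (3),
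$$\delta^*(\varepsilon)\le\frac{1.2\,e^{-\ell}}{e\,n\lambda}=\frac{1.2}{e\sqrt{2\ell}}\,\mu e^{-\ell}\le\mu e^{-\ell}.$$

*(b)* Let $\varepsilon=(1-\eta)s$, which tends to zero. At every step use the same triple, chosen with $\mathbb E(u-v)^2=(1-o(1))I$. The variables $X_k$ are then independent and centred, and
$$|X_k|\le t(r-1),\qquad s_n^2:=\sum_k\operatorname{Var}X_k=(1+o(1))\,nI .$$

Kolmogorov's lower exponential bound (Stout, 1974, Theorem 5.2.2) applies to independent centred variables with $|X_k|\le c\,s_n$. It states that, as $x\to\infty$ and $xc\to0$,
$$\mathbb P\Big(\sum_kX_k>xs_n\Big)\ge\exp\{-(1+o(1))x^2/2\}.$$
Take $x=(1-\eta/2)\sqrt{2\ell}$, for which $xc=O(\rho)$.

We have $n(t-1)=(1-\eta+o(1))\sqrt{2\ell nI}$. So on the event above, $\sum_kG_k=\sum_kX_k-n(t-1)$ eventually exceeds $\sqrt{nI}$. By (2),
$$\delta^*(\varepsilon)\ge\mu\exp\{-(1+o(1))(1-\eta/2)^2\ell\}>\mu e^{-\ell}$$
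eventually. ∎

### A.3 Proof of Theorem 5

Here $t-1=z\mu+O(1/m)$ and $s_0:=(N-m)(1-t)=o(1)$. By Theorems 1 and 2, $\delta^*(z\mu)=B_m(s_0)/N+o(\mu)$. It suffices to prove that $B_m(s_0)/\sqrt{mI}\to\mathbb E(Z-z)_+$.

For the lower bound, use one fixed triple throughout, with $I_T=\mathbb E(u-v)^2$. The central limit theorem and the law of large numbers show that $(s_0+\sum_kG_k)/\sqrt{mI}$ converges in law to $N(-z,I_T/I)$. Apply Fatou's lemma and let $I_T\uparrow I$.

The upper bound is a Lindeberg argument, familiar from sublinear expectations (Peng, 2019). Put $X=G_T-(1-t)$. Uniformly in $T$, the third absolute moment of $X$ is bounded, and $\operatorname{Var}X\le w$ for some $w=I+o(1)$. Define
$$f_k(s)=\mathbb E\{s-k(t-1)+\sqrt{(k+1)w}\,Z\}_+ .$$
Then $B_0\le f_0$, $f_{k-1}''\ge0$ and $|f_{k-1}'''|\le1/(kw)$.

Expand $f_{k-1}$ to third order about $s-(t-1)$, once with increment $X$ and once with increment $\sqrt w\,Z$. The second expectation equals $f_k(s)$. The linear terms vanish, and the quadratic term is at least as large for the Gaussian increment. Hence
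$$\mathbb Ef_{k-1}(s+G_T)\le f_k(s)+C/k,$$
with $C$ independent of $s,k,m$ and $T$. Induction gives $B_m\le f_m+C(1+\log m)$. Evaluating at $s_0$ and dividing by $\sqrt{mI}$ gives the claim. ∎

### A.4 Proof of Theorem 6(c)

Let $P_+,P_\circ,P_-$ be normal laws on the line with variance $\sigma^2$ and means $1,0,-1$. The pair $(\mathsf A,\mathsf A')$ arises from using the triple $(P_+,P_\circ,P_-)$ at every step.

We change only the last step. On an event determined by $S=G_1+\dots+G_{m-1}$, we give the other records gradient $+1$ in place of $-1$. In either order, $S$ takes both signs with positive probability. By (2), it suffices to show that the change strictly increases $\mathbb E(s+G_m)_+$ for all $s$ of one sign.

*Forward order, $s>0$.* We claim that
$$\int(p_+-tp_\circ+sp_-)_+<\int\{(1+s)p_+-tp_\circ\}_+ .$$
Let $E$ be the set where the left integrand is positive. It contains both tails. If $P_\circ(E)=1$, the left side is $1+s-t$. The right side is larger, because $(1+s)p_+-tp_\circ$ is negative on a half-line.

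Otherwise, let $H$ be the right half-line with $P_\circ(H)=P_\circ(E)$. The Neyman–Pearson lemma gives $P_+(E)<P_+(H)$ and $P_-(E)\le P_-(-H)=P_+(H)$. So the left side is less than $(1+s)P_+(H)-tP_\circ(H)$, which proves the claim.

*Reverse order, $s<0$.* We claim that
$$\int(p_\circ-tp_+-|s|p_-)_+<\int\{p_\circ-(t+|s|)p_+\}_+ .$$
The right side is positive. The set $E$ where the left integrand is positive is bounded, and the claim is immediate if $E$ is null.

Otherwise, let $H$ be the left half-line with $P_\circ(H)=P_\circ(E)$. The Neyman–Pearson lemma gives $P_+(E)>P_+(H)$ and $P_-(E)\ge P_-(-H)=P_+(H)$. So the left side is less than $P_\circ(H)-(t+|s|)P_+(H)$, which proves the claim.

Thus $\delta_{\rm SGD}(\varepsilon)$ strictly exceeds both $D_t(\mathsf A\|\mathsf A')$ and $D_t(\mathsf A'\|\mathsf A)$. ∎
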